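\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{\sc Theorem}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\theoremstyle{definition}
\newtheorem{remark}{\sc Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ot}{\otimes}

\title{\sc Decomposition and the Small Hole Theorem for Cube Packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The part of the torus $\R^d/2\Z^d$ left uncovered by a packing of unit cubes
splits into pieces, each of which is the product of a unit cube and a set whose
dimension is smaller than its volume. If the packing is half-integer,
non-extensible and lacks at most seven cubes, then the uncovered part comes from
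dimension at most four. This proves the conjecture of Dutour Sikiri\'c, Itoh and
Poyarkov that there are finitely many such small holes in all dimensions together.
\end{abstract}

\medskip
Let $\T=\R/2\Z$. A \textit{letter} is an arc $a=[s,s+1)$ of $\T$. Its complement
$a'$ is also a letter, and we call $\{a,a'\}$ a \textit{pair}. A \textit{cube} in
$\T^d$ is a product of $d$ letters, which we often write as a word. Two cubes are
disjoint exactly when they have complementary letters at some coordinate. A
\textit{packing} is a family $\mathscr P$ of pairwise disjoint cubes; it is the
same thing as a $2\Z^d$-periodic packing of $\R^d$ by translates of $[0,1)^d$. It
is \textit{half-integer} if the ends of all its letters lie in $\frac12\Z$. The
\textit{hole} of $\mathscr P$ is the set $\T^d\setminus\bigcup\mathscr P$, of
volume $\delta=2^d-|\mathscr P|$. The packing is \textit{non-extensible} if its
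hole is non-empty and contains no cube.

A coordinate is \textit{trivial} for a set $F\subseteq\T^d$ if, with this
coordinate written first, $F=a\times G$ for some letter $a$. We say that $F$ is
\textit{lifted} from every set obtained from it by deleting trivial coordinates.
If $a\times G$ is the hole of a packing, then $G$ is the hole of the section of
that packing through any point of $a$.

The chess board theorem of Kisielewicz and Przes{\l}awski \cite{KP} supplies holes
that can be filled in only one way. Holes that cannot be filled at all were
studied by Dutour Sikiri\'c, Itoh and Poyarkov \cite{DIP}. They proved that a
non-extensible half-integer packing has $\delta\ge4$. Their Conjecture 1, in the
form in which it is restated as an open problem in \cite{DI}, says that in all
dimensions together, up to lifting and symmetry, the hole with $\delta=4$ is
unique, no hole has $\delta=5$, and only finitely many have $\delta=6$ or $7$.
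Chen and \DJ{}okovi\'c, who worked with unextendible product bases, excluded
$\delta=5$ in \cite{CD2}; their results on states of rank four \cite{CD1} are the
counterpart of the case $\delta=4$. We know of no earlier result of this kind for
larger $\delta$. We prove a structure theorem valid for every $\delta$ and for
arbitrary translates, and then the conjecture, including its known cases.

\begin{theorem}[decomposition theorem]\label{dec}
The hole of any packing of $\T^d$ is a disjoint union of sets $F_k$ of positive
integer volumes $\delta_k$ such that $F_k$ has at most $\delta_k-1$ non-trivial
coordinates. Each $F_k$ is a Boolean combination of conditions $x_i\in a$, which
involve at most $\delta_k/2$ pairs at every non-trivial coordinate. Either $F_k$ is
a cube or $\delta_k\ge4$.
\end{theorem}

Thus all holes of a given volume, whatever their dimension, are assembled from
liftings of finitely many combinatorial types of pieces.

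\begin{theorem}[small hole theorem]\label{small}
Let $F$ be the hole of a non-extensible packing, and let $\delta$ be its volume.
\begin{itemize}
\item[(1)] If $\delta\le5$, then $\delta=4$, and $F$ is lifted from the hole of
$$
\{aaa,\ a'bb,\ ba'b',\ b'b'a'\},
$$
where at each coordinate $a$ and $b$ stand for letters from different pairs.
\item[(2)] If $\delta\le7$ and the packing is half-integer, then $F$ is lifted from
the hole of a non-extensible half-integer packing of dimension at most $4$.
\end{itemize}
\end{theorem}

There are finitely many half-integer packings of dimension at most $4$, so the
conjecture follows. We do not list their holes here. Remark \ref{example} shows
that the number $4$ cannot be lowered.

Both theorems will be derived from statements about linear subspaces. For each
$i\in[d]=\{1,\dots,d\}$ fix a finite non-empty set of pairs, including those used
by the packing at $i$. From now on only letters from these pairs are considered.
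Let $A_i$ contain one letter of each pair. For $a\in A_i$, regard
$\xi_a=1_a-1_{a'}$ as a function of the $i$-th coordinate. A \textit{monomial} is
a product of functions $\xi_a$, at most one for each coordinate. The monomials
are linearly independent. Let $V$ be their span over $\Q$.

Choose real numbers $t_a$, for $a\in A_i$ and $i\in[d]$, that are jointly
algebraically independent over $\Q$, and put $t_{a'}=-1/t_a$. Let $K$ be the field
generated by these \textit{parameters}, and $K_j$ the field generated by those not
belonging to the coordinate $j$. We identify a letter $c$ with the vector
$(1,t_c)\in\R^2$, and a cube with the tensor product of its letters. Disjoint
cubes are then orthogonal. The orthogonal projection onto a subspace $R$ is
denoted by $\pi_R$, and the one onto the line of a letter $c$ by $p_c$. All sums
written with $\oplus$ are orthogonal.

Let $f\mapsto\hat f$ be the linear map from $V$ to operators on $(\R^2)^{\ot d}$
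which, at each coordinate, sends $1$ to the identity $I$ and $1_c$ to $p_c$. It is
injective, as the parameters are independent, and
$\operatorname{tr}\hat f=\int f$. We call a subspace $H$ \textit{admissible} if
$\pi_H=\hat h$ for some $h\in V$. The orthogonal complement of the cubes of a
packing is admissible, and its function $h$ is the indicator of the hole. If
$G\subseteq H$ are admissible, then so is $H\ominus G$. A non-zero admissible space
is \textit{indecomposable} if it has no admissible subspace other than $0$ and
itself. Every admissible space is therefore an orthogonal sum of indecomposable
ones.

When we work at one coordinate, we write its tensor factor first and denote the
product of the remaining factors by $E$. A subspace has the \textit{factor} $v$ at
this coordinate if it lies in $v\ot E$. A coordinate is \textit{trivial} for $H$ if
$H$ has a letter as a factor there.

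\begin{theorem}\label{main}
An indecomposable space of dimension $\delta$ has at most $\delta-1$ non-trivial
coordinates.
\end{theorem}

We begin with a single coordinate $j$. Let us call an operator
\textit{$j$-linear} if it has the form
\begin{equation}\label{lin}
I\ot M_0+\sum_{a\in A_j}(p_a-p_{a'})\ot M_a,
\end{equation}
where the matrices $M_0$ and $M_a$ have entries in $K_j$. Every $\hat f$ is
$j$-linear. For $v\in\R^2\setminus\{0\}$ we put $H_v=\{x\in E\colon v\ot x\in H\}$.

\begin{lemma}\label{local}
Let $H$ be admissible and $j\in[d]$. There are subspaces $N_*$ and $N_c$ of $E$,
defined over $K_j$, where $c$ runs over the letters at $j$, such that
$$
H=(\R^2\ot N_*)\oplus\bigoplus_c\,(c\ot N_c).
$$
These subspaces are pairwise orthogonal, except that $N_c$ and $N_{c'}$ only satisfy
$N_c\cap N_{c'}=0$. Moreover,
\begin{itemize}
\item[(1)] $H_c=N_*\oplus N_c$, and $H_v=N_*$ if $v$ is not proportional to a letter;
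\item[(2)] if $C$ contains one letter of each pair, then the \emph{slice}
$N_*\oplus\bigoplus_{c\in C}N_c$ is admissible. Its function is obtained from $h$
by putting $\xi_a=1$ if $a\in C$, and $\xi_a=-1$ if $a'\in C$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\hat h$ in the form (\ref{lin}). The parameters at $j$ are algebraically
independent over $K_j$, so this operator remains symmetric and idempotent when they
are given arbitrary real values. If $t_a=\tan(\varphi_a/2)$, then $p_a-p_{a'}$ is
the reflection with first row $(\cos\varphi_a,\sin\varphi_a)$. The product of two
such reflections is the rotation by $\varphi_a-\varphi_b$. Comparing coefficients
of trigonometric polynomials, we find that $M_0$ and $M_a$ are symmetric and
$$
M_aM_b=0\quad(a\ne b),\qquad M_0M_a+M_aM_0=M_a .
$$
Hence the ranges $U_a$ of the matrices $M_a$ are pairwise orthogonal and invariant
under $M_0$. On $\R^2\ot U_a$ we have
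$$
\hat h=p_a\ot(M_0+M_a)+p_{a'}\ot(M_0-M_a),
$$
so $M_0\pm M_a$ are projections on $U_a$. Let $N_a,N_{a'}\subseteq U_a$ be their
ranges. They meet in $0$, because $M_a$ is injective on $U_a$. On the orthogonal
complement of all the $U_a$, the matrix $M_0$ is a projection; let $N_*$ be its
range there. This gives the decomposition and (1). The slice in (2) is the range
of the projection $M_0+\sum_a\pm M_a$, with the signs prescribed by $C$.
\end{proof}

Slicing at all coordinates in turn, we see that $h$ takes only the values $0$ and
$1$. So $h$ is the indicator of a set of volume $\dim H$, and orthogonal sums of
admissible spaces correspond to disjoint unions. If $H=c\ot N_c$, then $N_c$ is a
slice, and the coordinate is trivial for the set as well.

\begin{lemma}\label{full}
Let $H$ be indecomposable. At a non-trivial coordinate, $N_c\ne0$ if and only if
$N_{c'}\ne0$, and this happens for at least two pairs. Consequently, either $H$ is
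spanned by a cube, or $\dim H\ge4$. In the latter case the complexification of $H$
contains no non-zero product vector $v_1\ot\dots\ot v_d$.
\end{lemma}

\begin{proof}
If $N_c\neq0=N_{c'}$, then $N_c$ is the orthogonal difference of two slices. Then
$c\ot N_c$ is admissible, so it equals $H$, and the coordinate is trivial. If all
non-zero $N_c$ belong to a single pair $\{a,a'\}$, then $H$ is the sum of the
admissible spaces $a\ot H_a$ and $a'\ot H_{a'}$. One of them vanishes, and again
the coordinate is trivial.

Lemma \ref{local}(1) holds for complex $v$ too. It allows us to replace the factors
of a product vector, one after another, by letters. So if there is such a vector,
then $H$ contains a cube, and the line of a cube is admissible.
\end{proof}

In particular, an admissible space of dimension at most $3$ has a basis consisting
of cubes.

\begin{lemma}\label{glue}
An operator which is $j$-linear for every $j\in[d]$ equals $\hat f$ for some
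$f\in V$.
\end{lemma}

\begin{proof}
We treat the entries of the operator $M$, which lie in $K$, as rational functions
of the parameters. We show by induction on $k$ that $M=\sum_\mu\hat\mu\ot G_\mu$,
where $\mu$ runs over the monomials in the first $k$ coordinates, and no $G_\mu$
involves their parameters. For $k=0$ there is nothing to prove.

Assume this for some $k<d$. The matrix functions $\hat\mu$ are linearly
independent, also on any Zariski dense set. So there are finitely many rational
values $\tau$ of the parameters of the first $k$ coordinates such that each
$G_\mu$ is a rational linear combination of blocks of the matrices $M(\tau)$. We
may choose them so that no denominator in the representation (\ref{lin}) of $M$ at
$j=k+1$ becomes identically zero. Then these blocks, and hence all $G_\mu$, have
the form (\ref{lin}) at $k+1$, with coefficients free of the parameters of the
first $k+1$ coordinates. This completes the induction, and $k=d$ gives the lemma.
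\end{proof}

Let $H\ne0$ be admissible. For $X\subseteq[d]$, let $S_X$ be the smallest subspace
of $(\R^2)^{\ot X}$ such that $H\subseteq S_X\ot(\R^2)^{\ot([d]\setminus X)}$, and
let $r(X)=\dim S_X$. Thus $r(\emptyset)=1$ and $r([d])=\dim H$. We write $X+i$ and
$X-i$ for adding and removing an element. A \textit{slice on $X$} is a space
obtained from $H$ by slicing at all coordinates outside $X$. Repeated use of Lemma
\ref{local} shows that $S_X$ is the sum of the slices on $X$. In particular, it is
defined over the field generated by the parameters of $X$.

Define the contractions $\kappa_i$ and $\kappa'_i$ at the coordinate $i$ by
$$
\kappa_i\bigl((\alpha,\beta)\ot x\bigr)=\alpha x,\qquad
\kappa'_i\bigl((\alpha,\beta)\ot x\bigr)=\beta x .
$$
For $i\notin X$, the space $S_{X+i}$ is spanned by vectors $c\ot x$, where $c$ is a
letter at $i$. Hence $\kappa_i$ maps $S_{X+i}$ onto $S_X$, and $r(X+i)\ge r(X)$.

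For $i\ne j$, let us write $i\to j$ if there is a letter $c$ at $i$ such that the
projection onto $c\ot H_c$ is not $j$-linear. The next lemma is the main step. It
says that if a coordinate does not increase $r$, then another one has increased it
by at least two.

\begin{lemma}\label{jump}
If $i\notin X$, $r(X+i)=r(X)$ and $i\to j$, then $j\in X$ and $r(X)\ge r(X-j)+2$.
\end{lemma}

\begin{proof}
The map $\kappa_i\colon S_{X+i}\to S_X$ is bijective. For the letters $c$ at $i$,
the spaces $D_c=\{x\colon c\ot x\in S_{X+i}\}$ span $S_X$. They are linearly
independent, since $\kappa_i'\kappa_i^{-1}$ acts on $D_c$ as multiplication by
$t_c$. Fix a letter $c$ which witnesses $i\to j$. Let $\Lambda$ be the operator on
$(\R^2)^{\ot X}$ which is the identity on $D_c$ and vanishes on the other $D_b$ and
on $S_X^\perp$. Its entries involve only the parameters of $X+i$. We extend it by
the identity at all other coordinates.

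Let $G$ be either $H$ or a slice on $X+i$. For each letter $b$ at $i$, the space
$G_b$ lies in $D_b$, tensored with the coordinates outside $X+i$ if there are any.
So the space $N_*$ of $G$ at $i$ is zero, $G=\bigoplus_b b\ot G_b$, and
\begin{equation}\label{proj}
\pi_{c\ot G_c}=\Lambda\,\pi_G .
\end{equation}
If $j\notin X$, then $\Lambda\pi_H$ is $j$-linear, contrary to the choice of $c$.
Thus $j\in X$.

Suppose that $r(X)\le r(X-j)+1$. The coefficients of $h$ at the monomials in the
coordinates outside $X+i$ are rational combinations of the functions of the slices
on $X+i$. So $\pi_H$ is a sum of operators $\pi_G\ot\hat f$, where $G$ is such a
slice. To reach a contradiction, it suffices to show that (\ref{proj}) is
$j$-linear for each slice $G$.

Let $T_i$ be the operator on $G$ which multiplies $b\ot G_b$ by $t_b$. Now apply
Lemma \ref{local} to $G$ at $j$. Pick orthogonal vectors $v=(1,s)$ and
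$w=(1,-1/s)$ which are not letters, and write
$$
G=(v\ot N_*)\oplus(w\ot N_*)\oplus\bigoplus_e\,(e\ot N_e).
$$
Let $T_j$ multiply these summands by $s$, $-1/s$ and $t_e$, respectively. Both
operators are self-adjoint, and on $G$ we have $\kappa_iT_i=\kappa_i'$ and
$\kappa_jT_j=\kappa'_j$. Contractions at different coordinates commute, so
$$
\kappa_i\kappa_jT_iT_j=\kappa_i'\kappa_j'=\kappa_i\kappa_jT_jT_i\quad\text{on }G.
$$
The kernel of $\kappa_i\kappa_j$ on $S_{X+i}$ has dimension $r(X+i)-r(X-j)\le1$.
Hence $T_iT_j-T_jT_i$ has rank at most $1$. Being skew-symmetric, it is zero.

It follows that $c\ot G_c$ is invariant under $T_j$, so it is the sum of its
intersections with the displayed summands. Let $N^c_*$ and $N^c_e$ consist of those
vectors of $N_*$ and $N_e$ that have the factor $c$ at $i$. These spaces are
defined over $K_j$, and we have shown that
$$
\pi_{c\ot G_c}=I\ot\pi_{N^c_*}+\sum_e p_e\ot\pi_{N^c_e}.
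$$
This operator is $j$-linear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We delete the trivial coordinates, and so assume that there are none. Given $i$,
pick a letter $c$ with $H_c\ne0$. The projection onto $c\ot H_c$ is $i$-linear. As
$c\ot H_c$ is a proper subspace of $H$, it is not admissible. By Lemma \ref{glue},
there is a coordinate $\sigma(i)$ such that $i\to\sigma(i)$.

Starting from $X=\emptyset$, we add coordinates to $X$ so as to keep the inequality
$r(X)\ge|X|+1$. By Lemma \ref{jump}, adding $i$ increases $r$ whenever $\sigma(i)$
has not been added yet. First we add the coordinates that lie on no cycle of
$\sigma$, each $i$ before $\sigma(i)$. Every such step increases $r$.

Then we add the cycles, one at a time. Let $i_1\to\dots\to i_k\to i_1$ be the next
one, and let $X'=X\cup\{i_1,\dots,i_{k-1}\}$. Adding coordinates in the order of
their indices, we get
$$
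r(X')\ge r(X)+k-1,\qquad r(X'-i_1)\ge r(X)+k-2 .
$$
If $r(X'+i_k)>r(X')$, the first inequality gives $r(X'+i_k)\ge r(X)+k$. Otherwise,
Lemma \ref{jump} gives $r(X')\ge r(X'-i_1)+2$, and the second inequality leads to
the same conclusion. In the end, $\delta=r([d])\ge d+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dec}]
Split the space of the hole into indecomposable spaces, and let $F_k$ be the
corresponding sets. The indicator of $F_k$ involves $\xi_a$ only if $M_a\ne0$, that
is, only if $N_a$ or $N_{a'}$ is non-zero. All assertions now follow from Theorem
\ref{main} and Lemma \ref{full}.
\end{proof}

For small holes we need two more tools. A finite set of vectors is
\textit{connected} if it cannot be split into two non-empty sets whose spans meet
in $0$. The span of any finite set of non-zero vectors is the direct sum of the
spans of its connected components.

Let $\mathscr C$ be a connected set of cubes. Let $t_j$ denote the function on
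$\mathscr C$ whose value is $t_c$ on the cubes with the letter $c$ at $j$. Let
$\Phi_X$ be the span of the functions $\prod_{j\in Z}t_j$, $Z\subseteq X$, and let
$\Phi$ be this space when $X$ consists of all coordinates. Then
$\dim\Phi=\operatorname{rank}\mathscr C$. We claim that
\begin{equation}\label{kneser}
\text{if $t_j\Phi_X\subseteq\Phi_X$ for some $X$, then $t_j$ is constant.}
\end{equation}
Indeed, $\Phi$ is spanned by products of members of $\Phi_X$ and $\Phi_{X^c}$, so
$t_j\Phi\subseteq\Phi$. Then $\Phi$ is the direct sum of its restrictions to the
level sets of $t_j$. The ranks of these sets add up to the rank of $\mathscr C$, so
there is only one of them. By (\ref{kneser}), adding to $X$ a coordinate with
non-constant $t_j$ increases $\dim\Phi_X$. So there are at most
$\operatorname{rank}\mathscr C-1$ such coordinates.

\begin{lemma}\label{two}
Let $U$ and $W$ be admissible spaces of dimension at most $3$, with given bases of
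cubes. Suppose that $U\cap W\neq0$ contains no cube. Then $U\cap W$ lies in the span
of one component of the union of the bases. In particular, $U\cap W$ has a factor
at all but at most $\dim(U+W)-1$ coordinates.
\end{lemma}

\begin{proof}
The space $U\cap W$ is the direct sum of the intersections $U_k\cap W_k$, where
$U_k$ and $W_k$ are spanned by the members of the two bases in the $k$-th component.
If $U_k\cap W_k\ne0$, then $\dim U_k\ge2$, as $U\cap W$ contains no cube. This can
happen for only one $k$.
\end{proof}

The other tool is the transposition $\Gamma_m$ of an operator at the coordinate
$m$. The \textit{defect} of a subspace $R$ at $m$ is
$\partial_mR=\Gamma_m\pi_R-\pi_R$. It is additive on orthogonal sums. It vanishes if
$R$ is admissible or has a factor at $m$. If $L$ is the line of a unit vector
$(1,0)\ot y+(0,1)\ot z$, then
$$
\partial_mL=\begin{pmatrix}0&1\\-1&0\end{pmatrix}\ot(zy^T-yz^T).
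$$
Let $Y(L)$ be the set of coordinates at which $L$ has no factor; it is never a
singleton. The formula shows that $\partial_mL\ne0$ exactly for $m\in Y(L)$, and
that the range of $\partial_mL$ is then $\R^2\ot\operatorname{span}(y,z)\supseteq L$.
Consequently, for lines $L$ and $L'$,
\begin{equation}\label{factors}
\text{if $\partial_mL'=\pm\partial_mL\ne0$, then every factor of $L$ is a factor of $L'$.}
\end{equation}

\begin{proposition}\label{seven}
Suppose that there are two pairs at each coordinate. Let $H$ be indecomposable,
without trivial coordinates, and of dimension $\delta$, where $1<\delta\le7$. Then
$d\le4$. If $\delta\le5$, then $d\le3$.
\end{proposition}

\begin{proof}
At a coordinate $i$ with letters $a,a',b,b'$, let us call
$$
H_a,\quad H_{a'},\quad N_b,\quad N_{b'}
$$
the \textit{parts} at $i$. Their dimensions add up to $\delta$. By Lemma
\ref{full}, they are non-zero, and no $H_c$ contains a non-zero product vector, even
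over $\mathbb C$. Two parts are \textit{neighbours} if they belong to different
pairs. Neighbours are orthogonal and their sum is a slice. The two slices formed in
this way from the part of a letter $c$ meet in $H_c$.

Since slices have no defects, the four parts have the same defects up to sign. One
of them is a line $L$, and $L=N_c$ for its letter $c$. Put
$Y=Y(L)\subseteq[d]-i$. Then $|Y|\ge2$, and no part has a factor at a coordinate
from $Y$. Among any three parts, one is a neighbour of the other two. Lemma
\ref{two} therefore gives:
\begin{equation}\label{three}
\text{if three parts have total dimension $s\le4$, then $|Y|\le s-1$.}
\end{equation}
We call the coordinates outside $Y+i$ \textit{idle} for $i$.

\medskip\noindent
\textit{Case 1: some coordinate $j$ is idle for some $i$.} We shall show that
$\delta\ge6$, that $|Y|=2$, and that $j$ is the only idle coordinate for $i$. This
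gives $d=4$.

Let $L$ be spanned by $v\ot x$, where $v$ is its factor at $j$. Suppose that $v$ is
not proportional to a letter. By Lemma \ref{local}(1), applied to $H$ at $j$, we
have $v^\perp\ot x\in H_c=N_*\oplus L$. So $v^\perp\ot x\in N_*\subseteq H_{c'}$.
The same argument now gives $L\subseteq H_{c'}$, and so $L\subseteq N_*$, which is
false. Hence $L$ has a letter $k$ as its factor at $j$. Let $\{e,e'\}$ be the other
pair at $j$.

Let $P$ be any part with the factor $k$, and $R$ a neighbour of $P$. Decompose the
slice $P\oplus R$ at $j$ as in Lemma \ref{local}, attach its space $N_*$ to the
letters $k$ and $k'$, and remove $P$. We obtain
\begin{equation}\label{cells}
R=(k\ot B_0)\oplus R_0,\qquad R_0=(k'\ot B_1)\oplus(e\ot B_2)\oplus(e'\ot B_3).
\end{equation}
Here $k\ot B_0$ consists of all vectors of $R$ with the factor $k$, and $B_0,B_1$
are orthogonal to $B_2,B_3$. The spaces $B_1\oplus B_2$ and $B_1\oplus B_3$ are
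slices of $P\oplus R$ and meet in $B_1$. If one of $B_1,B_2,B_3$ is zero, then all
three are admissible. Then all three are zero, as $H$ is indecomposable. So either
$R$ has the factor $k$, or $B_1,B_2,B_3\neq0$.

At most one part has dimension $3$ or more. Hence a neighbour of $L$ has the factor
$k$, and the above alternative applies to all three parts other than $L$. Since $j$
is non-trivial, exactly one part lacks the factor $k$. From now on $R$ denotes this
part. We have $3\le\dim R\le4$, so $\delta\ge6$. Moreover, $\partial_jR_0=0$, and
for $m\ne i,j$,
\begin{equation}\label{defects}
\partial_mB_2=\partial_mB_3=-\partial_mB_1,\qquad
\partial_mR_0=-p_k\ot\partial_mB_1 .
\end{equation}
If $B_1,B_2,B_3$ are lines, then $|Y(B_1)|=2$ by Lemma \ref{two}.

If the three parts other than $R$ are lines, then $|Y|=2$ by (\ref{three}).
Otherwise $\dim R=3$, so $R=R_0$, and $Y=Y(B_1)$ by (\ref{defects}). Again $|Y|=2$.

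Suppose that $l\ne j$ is idle as well. It singles out the same part $R$. Let
$\tilde k$, $\tilde B_0,\dots,\tilde B_3$ and $\tilde R_0$ be the data
(\ref{cells}) at $l$. Assume first that $B_0=0$. By (\ref{defects}), the spaces
$k\ot B_1$, $k\ot B_2$, $k\ot B_3$ have the same defects as $L$, up to sign. At least
two of them are lines, and by (\ref{factors}) these have the factor $\tilde k$ at
$l$. Then $\dim\tilde B_0\ge2$ and $\dim R\ge5$, which is impossible. So $B_0\ne0$,
and likewise $\tilde B_0\ne0$. Thus $\dim R=4$, and all $B_s$ and $\tilde B_s$ are
lines.

By (\ref{factors}) and (\ref{defects}), $R_0$ has a factor at each of its
coordinates outside $Y(B_1)+j$. It has no factor $v$ at $l$. For otherwise the
contraction with $v^\perp$ at $l$ would have rank at most $1$ on $R$, whereas the
image of $R$ contains three of the lines $\tilde B_s$, two of which are orthogonal.
So $Y(B_1)=\{l,m\}$ for some $m$. Similarly, $Y(\tilde B_1)=\{j,\tilde m\}$. As
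$\partial_lR_0\ne0=\partial_l\tilde R_0$, the spaces $R_0$ and $\tilde R_0$ differ.
They span $R$ and meet in a plane.

If $m=\tilde m$, then $R$ has a factor at each of its coordinates other than $j$,
$l$ and $m$. Then $Y\subseteq\{m\}$, which is false. If $m\ne\tilde m$, then the
plane $R_0\cap\tilde R_0$ has a factor at each of its coordinates other than $j$ and
$l$. But every plane in $\mathbb C^2\ot\mathbb C^2$ contains a non-zero product
vector. This contradiction completes Case 1.

\medskip\noindent
\textit{Case 2: there are no idle coordinates,} so that $|Y|=d-1$ for every $i$. If
$\delta\le5$, then three parts are lines, and $d\le3$ by (\ref{three}).

Suppose that $d\ge5$. By (\ref{three}), any three parts have total dimension at
least $5$. So the parts have dimensions $2,2,2,1$. Let $P$ and $P'$ be the
neighbours of $L$, and apply Lemma \ref{two} to $U=L\oplus P$ and $W=L\oplus P'$.
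The component $\mathscr C$ given by the lemma satisfies
$$
4\le|Y|\le\operatorname{rank}\mathscr C-1\le\dim(U+W)-1\le4 .
$$
So $d=5$ and $P\cap P'=0$. The set $\mathscr C$ consists of all six basic cubes, and
it is a minimal dependent set. Furthermore, $N_*=0$: either $N_*=P\cap P'$, or $L$
is one of $H_a$ and $H_{a'}$. This applies to every $i$. Hence at every coordinate
the parts are the spaces $H_c$, and they have dimension at most $2$.

We claim that at some coordinate four cubes of $\mathscr C$ have the same letter.
Each of the four functions $t_j$, $j\ne i$, is non-constant. It takes at least
three values, by (\ref{kneser}) with $X=\{j\}$. Since $\dim\Phi_X$ grows at each of
four steps from $1$ to $5$, we have $\dim\Phi_{\{j,m\}}=3$ for $j\ne m$. So $1$,
$t_j$, $t_m$ and $t_jt_m$ satisfy a linear relation.

If this relation does not factor, then $t_m$ is an invertible fractional linear
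function of $t_j$. In that case $t_j$ cannot take four values, because their cross
ratio is a non-constant rational function of the parameters at $j$, and it would
equal a function of the parameters at $m$. So $\Phi_{\{j,m\}}$ is the space of all
functions of $t_j$, contrary to (\ref{kneser}). Thus, for all $j\ne m$, there are
numbers $\lambda_{jm}$ and $\mu_{jm}$ such that
$$
(t_j-\lambda_{jm})(t_m-\mu_{jm})=0\quad\text{on }\mathscr C .
$$
Choose $j$ and $\lambda$ so that $Z=\{t_j\ne\lambda\}$ is as small as possible. Then
$|Z|\ge2$, and $\lambda=t_k$ for a letter $k$. If $\lambda_{jm}\neq\lambda$, then
$\{t_m\ne\mu_{jm}\}\subseteq\{t_j=\lambda_{jm}\}\subsetneq Z$, against the choice of
$Z$. So $t_m=\mu_{jm}$ on $Z$ for every $m\ne j$, and the cubes in $Z$ differ only at
$j$. Any three such cubes are dependent. Hence $|Z|=2$, as claimed.

Neither $U$ nor $W$ has the factor $k$ at $j$, since $L$ has none. So each of the
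two bases contains two cubes with the letter $k$. It follows that both $P$ and $P'$
contain a non-zero vector with the factor $k$. Let $\{b,b'\}$ be the pair at $i$ to
which $P$ and $P'$ belong. The part $H_k$ at $j$ then contains non-zero vectors
$b\ot x$ and $b'\ot x'$. They are orthogonal and span $H_k$. Therefore
$\partial_iH_k=0$, and $i$ is idle for $j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
No indecomposable summand of the space $H$ of the hole is spanned by a cube. As
$\delta\le7$, Lemma \ref{full} shows that $H$ is indecomposable and $\delta\ge4$.
Delete the trivial coordinates. At each remaining coordinate exactly two pairs occur
in $h$: for $\delta\le5$ this follows from Lemma \ref{full}, and half-integer
packings have no more than two. So Proposition \ref{seven} applies, and (2) follows.

If $\delta\le5$, we are left with a non-extensible packing of $2^d-\delta$ cubes,
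where $d\le3$. It is non-empty, so $d=3$, and it has three or four cubes. Three
cubes can always be extended: take the cube whose $i$-th letter is complementary to
that of the $i$-th cube. In the same way four cubes can be extended if two of them
have the same letter at some coordinate. So we have four cubes, with four different
letters at each coordinate. A coordinate separates at most two of the six couples
of cubes, and these two are disjoint. Hence the three coordinates realize the three
perfect matchings of the four cubes. This is the packing described in (1).
\end{proof}

\begin{remark}\label{example}
The bound in Theorem \ref{main} has the right order. Let $m\ge2$, $a=[0,1)$ and
$b=[\frac12,\frac32)$. Put
$$
Q=\bigcup_{k=1}^m b^{k-1}\times\T\times a^{m-k}\subseteq\T^m,
$$
and let $\tilde Q$ be the image of $Q$ under reversing the order of the coordinates.
The set $Q$ is tiled by $a^m$ together with the cubes $b^{k-1}a'a^{m-k}$, and also by
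$b^m$ together with the cubes $b^{k-1}b'a^{m-k}$, where $k\in[m]$. Its complement is
the disjoint union of the boxes $b^{j-1}b'\,\T^{k-j-1}a'a^{m-k}$, $j<k$, so it can be
tiled too. Tile $a\times(\T^m\setminus Q)$ and $a'\times(\T^m\setminus\tilde Q)$, and
add the cubes $b\times a^m$ and $b'\times b^m$. We obtain a half-integer packing of
$\T^{m+1}$ whose hole has volume $2m$.

At the first coordinate, $H_b$ is the intersection of the slices that correspond to
$Q\setminus a^m$ and $\tilde Q\setminus a^m$. At each of the other coordinates,
rescale the vectors so that $b=a+a'$. For $Z\subseteq[m]$, let $e_Z$ be the product
with the factor $a'$ on $Z$ and $a$ elsewhere. The first slice is spanned by the
vectors $\sum_{\max Z=k}e_Z$, and the second by the vectors $\sum_{\min Z=k}e_Z$.
Hence $H_b$ is the line of $\sum_{Z\ne\emptyset}e_Z=b^{\ot m}-a^{\ot m}$, which has
no factor at all. By symmetry, $H_{b'}$ is also a line without factors.

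In any decomposition of $H$ into indecomposable spaces, the function of some summand
involves $\xi_b$ at the first coordinate. This summand contains $b\ot H_b$ or
$b'\ot H_{b'}$, so its last $m$ coordinates are non-trivial. So is the first one, as
otherwise the summand would be a line not spanned by a cube. It has thus $m+1$
non-trivial coordinates and dimension at most $2m$.

For $m=3$, this summand has dimension $6$ by Proposition \ref{seven}. So $H$ is
indecomposable and the packing is non-extensible. Its hole is not lifted from any
dimension below $4$. For general $\delta$, the best bound in Theorem \ref{main} for
spaces of dimension at most $\delta\ge4$ lies between $\lfloor\delta/2\rfloor+1$ and
$\delta-1$. We have not been able to determine it.
\end{remark}

\medskip
The passage from cubes to orthogonal product vectors, and the use of partial
transposition, come from the theory of unextendible product bases \cite{BDM}.
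Treating the letters as independent variables goes back to the first proof of the
rigidity theorem in \cite{KP}. Lemma \ref{local} is related to the separability
theorem of \cite{KCKL}, and skew-symmetric commutators like the one in Lemma
\ref{jump} appear in M\"oller's bound for cubature formulas \cite{M}. The
consequence of (\ref{kneser}) for connected sets is a special case of the splitting
theorem of Lovitz and Petrov \cite{LP}. Theorem \ref{main} has the same form, but it
concerns spaces that contain no product vectors.

\end{document}
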